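\documentclass[conference]{IEEEtran}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{cite}

\def\GF{\mathop{\sf GF}\nolimits}
\def\prop{{\mathsf{Prob}}}
\def\X{{\mathbf{X}}}
\def\Z{{\mathbf{Z}}}
\def\uu{{\mathbf{u}}}
\def\D{{\mathcal{D}}}
\def\Srx{S_{\text{rx}}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newenvironment{pf}[1]
{\par\smallskip\noindent\hspace{1em}{\it #1} }
{\hspace*{\fill}$\blacksquare$\par\smallskip}

\begin{document}

\title{A Cut-Set Proof of the Capacity Results for 1-to-$K$ Broadcast Packet Erasure Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Wang's capacity results for the 1-to-$K$ broadcast packet erasure channel (PEC) with channel output feedback. These results are: (i) the capacity region of every 1-to-3 PEC; (ii) the capacity region of symmetric PECs, and of spatially independent PECs at one-sidedly fair rates; and (iii) outer and inner bounds for arbitrary $K$.

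All the achievability results come from one random linear code, which has no phases and no packet selection rule. A union bound shows that the code works whenever its schedule meets a family of cut conditions. A single explicit schedule then attains the outer bound in all the cases of (i) and (ii). For three receivers, the only additional step is to sort three numbers.
\end{abstract}

\section{Introduction}

When a source broadcasts packets over an erasure channel, a packet that misses its destination is often overheard by other receivers. Channel output feedback (COF) tells the source who has heard what, so later transmissions can serve several sessions at once. Georgiadis and Tassiulas \cite{GT} found the resulting capacity region for two receivers. Wang \cite{Wang,WangFull} and, independently, Gatzianas, Georgiadis, and Tassiulas \cite{GGT} found it for three receivers, and for any number of receivers under symmetry or fairness assumptions.

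The converse of these results is short, and the work lies in achievability. The existing schemes keep account of every degree of freedom that each receiver still lacks. One has to prove a linear-algebraic invariant to justify this account, and then follow the backlogs through a sequence of phases. General three-receiver channels need their own arrangement of the phases.

This paper dispenses with the account. The source draws a set of receivers at random and sends a random combination of all the packets that do not interfere with that set. Our contributions are: (i) an inner bound for this scheme, expressed by cuts and proved by a union bound; (ii) one schedule that satisfies the cut conditions and gives the three-receiver, symmetric, and one-sidedly fair capacity results together; and (iii) a derivation of the linear programming inner bound of \cite{Wang} from the cut conditions. The capacity results themselves belong to \cite{Wang,GGT}; what is new is the proof. Apart from elementary probability and entropy identities, it uses only the inequalities of Fano and Hoeffding.

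Section~\ref{sec:setting} fixes the model and reviews earlier proofs. Section~\ref{sec:main} states the results and proves the converse. Section~\ref{sec:scheme} presents the scheme and all the achievability proofs. Section~\ref{sec:num} works out an example, and Section~\ref{sec:conclusion} concludes.

\section{Problem Setting \& Existing Results\label{sec:setting}}

\subsection{The Memoryless 1-to-$K$ Broadcast PEC}

Let $[K]=\{1,\dots,K\}$. We write $A\cup k$ and $A\backslash k$ for $A\cup\{k\}$ and $A\backslash\{k\}$. In slot $t$, a source $s$ sends $Y(t)\in\GF(q)$ to receivers $d_1,\dots,d_K$. Receiver $d_k$ observes $Z_k(t)=Y(t)$ if $k$ belongs to the {\em reception set} $S_t\subseteq[K]$, and an erasure otherwise. The sets $S_1,S_2,\dots$ are independent copies of a random set $\Srx$ with an arbitrary known distribution, and are independent of the messages. Put
\[
p_{\cup U}=\prop(\Srx\cap U\neq\emptyset),\qquad p_k=p_{\cup\{k\}}.
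\]
A receiver with $p_k=0$ has rate zero and can be deleted, so we assume that every $p_k$ is positive. (Proposition~\ref{prop:cut} and Corollary~\ref{cor:lp} do not need this assumption.)

\subsection{Capacity with Channel Output Feedback}

In a code of length $n$, the message $\X_k$ for $d_k$ consists of $\lceil nR_k\rceil$ symbols $X_{k,j}\in\GF(q)$. All message symbols are independent and uniform. The input $Y(t)$ is a function of the messages and of all outputs before slot $t$. Each receiver decodes from its own outputs only.

\begin{definition}
The vector $(R_1,\dots,R_K)$ is {\em achievable} if, for every $\epsilon>0$, there is a code, with $n$ and $q$ sufficiently large, in which each receiver errs with probability below $\epsilon$. The {\em capacity region} is the closure of the set of achievable vectors.
\end{definition}

\subsection{Existing Results}

The packet evolution scheme of \cite{Wang,WangFull} attaches a coding vector and an overhearing set to each message symbol. Its correctness rests on a non-interference lemma and a rank lemma, and its throughput depends on rules for selecting packets. The algorithm of \cite{GGT} keeps a queue for each set of receivers, sends combinations of the packets in one queue, and maintains a basis for each receiver. It processes the queues level by level, and a modified algorithm handles general three-receiver channels.

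Later proofs cover special cases. Ghorbel, Kobayashi, and Yang \cite{GKY} reprove the case of independent, equally likely erasures. He, Yang, and Piantanida \cite{HYP} treat symmetric channels by joint source-channel coding, and leave open whether their method reaches the general three-receiver region. Athanasiadou et al.\ \cite{AGGT} give a three-receiver XOR scheme that is optimal under a condition on the channel.

We borrow several ideas. Marking a coded packet with the receivers for which it causes no interference is Wang's code alignment, and is also the token idea of \cite{GGT}. Random combining of all stored packets is standard in lossy networks \cite{LMKE}. Classifying a wrong message by the cut formed by the nodes that can tell it from the true one comes from network coding \cite{ACLY,Dana,ADT}; the erasure networks of \cite{Dana} are the closest model. Flows and cuts were used for the two-receiver feedback problem in \cite{HS}.

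\subsection{The Difficulty With Three Receivers\label{subsec:difficulty}}

Suppose that a phase is devoted to each set $T$ of receivers. The sessions in $T$ generally need different amounts of time in that phase, so some finish early. To reach capacity, such a session must use its spare slots for packets that were waiting for a larger set. Arranging these transfers is what complicates the earlier schemes. Below, a packet is eligible for every subset of its label at all times, and the transfers never have to be specified.

\section{The Main Results\label{sec:main}}

Propositions~\ref{prop:outer}, \ref{prop:three}, and \ref{prop:sym} are the propositions with the same numbers in \cite{Wang}. Corollary~\ref{cor:lp} and Proposition~\ref{prop:osf} contain Propositions~3 and~5 of that paper.

\subsection{Results For General 1-to-$K$ Broadcast PECs}

\begin{proposition}\label{prop:outer}
Every vector in the capacity region satisfies, for every permutation $\pi$ of $[K]$,
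\begin{equation}
\sum_{j=1}^K\frac{R_{\pi(j)}}{p_{\cup\{\pi(1),\dots,\pi(j)\}}}\leq1.\label{eq:outer}
\end{equation}
\end{proposition}

\begin{pf}{Proof:}
This is the degraded channel argument of \cite{OL,GT}, in the entropy form of \cite{GKY}. Relabel so that $\pi$ is the identity, and take logarithms to base $q$. Let $\X_{[i]}$ be the first $i$ messages, $\Z_{[j]}^t$ the outputs of $d_1,\dots,d_j$ through slot $t$, and $S^t=(S_1,\dots,S_t)$. Define
\[
h(j,i)=\sum_{t=1}^nH\big(Y(t)\,\big|\,\X_{[i]},\Z_{[j]}^{t-1},S^{t-1}\big).
\]
The sets $S_t,\dots,S_n$ are independent of the messages, the past, and $Y(t)$, taken jointly. The chain rule therefore gives $H(\Z_{[j]}^n|\X_{[i]},S^n)=p_{\cup[j]}h(j,i)$. By Fano's inequality,
\begin{align*}
n(R_j-o(1))&\leq I(\X_j;\Z_{[j]}^n\,|\,\X_{[j-1]},S^n)\\
&=p_{\cup[j]}\big(h(j,j-1)-h(j,j)\big),
\end{align*}
where $o(1)\to0$ as $\epsilon\to0$, uniformly in $n$ and $q$. Divide by $p_{\cup[j]}$ and sum over $j$. Since $h(j+1,j)\leq h(j,j)$, the right side sums to at most $h(1,0)\leq n$.
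\end{pf}

\begin{proposition}\label{prop:three}
For $K\leq3$ and any distribution of $\Srx$, the capacity region consists of all nonnegative vectors satisfying \eqref{eq:outer} for every $\pi$.
\end{proposition}

Our inner bound uses the following notions.

\begin{definition}
A {\em schedule} is a collection of numbers $x_T\geq0$ indexed by the nonempty sets $T\subseteq[K]$. A {\em cut for $d_k$} is a family $\D$ of subsets of $[K]\backslash k$ that contains $\emptyset$ and is closed under taking subsets. Its {\em value} is
\begin{equation}
C_k(\D)=\sum_{A\in\D}x_{A\cup k}\,\prop(A\cup\Srx\notin\D).\label{eq:value}
\end{equation}
\end{definition}

Note that $A\cup\Srx\notin\D$ whenever $k\in\Srx$. The {\em full cut}, consisting of all subsets of $[K]\backslash k$, has value $p_k\sum_{T\ni k}x_T$.

\begin{proposition}\label{prop:cut}
Suppose that a schedule satisfies
\begin{equation}
R_k\leq C_k(\D)\quad\text{for every $k$ and every cut $\D$ for $d_k$.}\label{eq:cut}
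\end{equation}
If $\sum_Tx_T<1$, then $(R_1,\dots,R_K)$ is achievable by a linear network code. If $\sum_Tx_T\leq1$, it lies in the capacity region.
\end{proposition}

\begin{corollary}\label{cor:lp}
Suppose that a schedule with $\sum_Tx_T<1$ and numbers $w_{k;U\to A}\geq0$, indexed by $A\subseteq U\subseteq[K]\backslash k$, satisfy the following for every $k$. First,
\begin{align}
x_{A\cup k}&\geq\sum_{U\supseteq A}w_{k;U\to A}\quad\text{for all }A\subseteq[K]\backslash k,\label{eq:lp1}\\
R_k&\leq p_{\cup[K]}\,w_{k;\emptyset\to\emptyset}.\label{eq:lp2}
\end{align}
Second, for every nonempty $U\subseteq[K]\backslash k$,
\begin{multline}
\sum_{U',A:\,U\nsubseteq U'}w_{k;U'\to A}\,\prop(A\cup\Srx=U)\\
\leq p_{\cup([K]\backslash U)}\sum_{A\subseteq U}w_{k;U\to A}.\label{eq:lp3}
\end{multline}
Then $(R_1,\dots,R_K)$ is achievable by a linear network code.
\end{corollary}

{\em Remark:} These are the constraints of \cite[Proposition~3]{Wang} with the last family omitted. That family, which depends on a total ordering of the subsets of $[K]$, is not needed. The probability in \eqref{eq:lp3} is zero unless $A\subseteq U$, in which case it is the quantity $f_p((U\backslash A)\overline{[K]\backslash U})$ of \cite{Wang}.

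\subsection{Results For Two Classes of 1-to-$K$ PECs}

A PEC is {\em symmetric} if $\prop(\Srx=A)$ depends only on $|A|$. It is {\em spatially independent} if the $K$ events $\{k\in\Srx\}$ are independent.

\begin{proposition}\label{prop:sym}
For any $K$, the capacity region of a symmetric PEC consists of all nonnegative vectors satisfying \eqref{eq:outer} for every $\pi$.
\end{proposition}

\begin{proposition}\label{prop:osf}
Let the PEC be spatially independent with $0<p_1\leq\dots\leq p_K$, and suppose that $R_k(1-p_k)/p_k$ is nonincreasing in $k$. Then $(R_1,\dots,R_K)$ lies in the capacity region if and only if
\[
\sum_{k=1}^K\frac{R_k}{1-\prod_{l=1}^k(1-p_l)}\leq1.
\]
\end{proposition}

The {\em one-sided fairness} assumed in \cite{Wang} makes $R_k(1-p_k)$ nonincreasing, and hence implies our hypothesis. Our hypothesis also holds for the proportionally fair rates $R_k=p_kR$, whatever the values of the $p_k$.

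\section{The Random Mixing Scheme\label{sec:scheme}}

\subsection{Description Of The Scheme}

Fix a schedule satisfying \eqref{eq:cut}, with $\sigma=\sum_Tx_T\in(0,1)$. The code has $n$ data slots followed by $\lceil\sqrt n\rceil$ further slots, so $\X_k$ has $m_k=\lceil(n+\lceil\sqrt n\rceil)R_k\rceil$ symbols. Take any field of size $q\geq2^{Kn}$.

Before transmission, draw sets $T_1,\dots,T_n$ with $\prop(T_t=T)=x_T/\sigma$, and uniform coefficients $c_{t,i}\in\GF(q)$, all independently. They are part of the code and are known to everyone.

\smallskip
{\bf Encoding.} The source keeps a list of packets $P_1,P_2,\dots$, each with a {\em label}, which is a subset of $[K]$. The list starts with the message symbols, where $X_{k,j}$ has label $\{k\}$. In slot $t\leq n$, the source sends
\begin{equation}
Y(t)=\sum_{i:\ T_t\,\subseteq\,\text{label of }P_i}c_{t,i}P_i\label{eq:enc}
\end{equation}
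and appends $Y(t)$ to the list with label $T_t\cup S_t$. An empty sum is zero. Nothing is ever deleted or relabeled.

In the last $\lceil\sqrt n\rceil$ slots, the source repeats one field element that encodes the {\em record} $(S_1,\dots,S_n)$. This header does not depend on the messages, and it tells the receivers all the labels.

\smallskip
{\bf Decoding.} Receiver $d_k$ tries each candidate $\uu\in\GF(q)^{m_k}$. It goes through the list in order and assigns a value to every packet whose label contains $k$:
\begin{itemize}
\item $X_{k,j}$ gets the value $u_j$;
\item $Y(t)$ with $k\in S_t$ gets the received value;
\item $Y(t)$ with $k\in T_t\backslash S_t$ gets its {\em prediction}, which is \eqref{eq:enc} evaluated at the values already assigned.
\end{itemize}
The prediction is defined whenever $k\in T_t$, because then every packet in \eqref{eq:enc} has $k$ in its label. The candidate is {\em rejected} if, in some slot with $k\in T_t\cap S_t$, the prediction differs from the received value. The true message reproduces the true packets and is never rejected. The receiver succeeds if it gets the record and rejects all other candidates.

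\subsection{Properties Of The Scheme}

Fix $k$ with $R_k>0$. The full cut shows that $p_k>0$. Choose $\delta>0$ with $R_k/\sigma\geq R_k+3\delta$, and put
\[
N=\lceil n(R_k+2\delta)\rceil,\qquad L=2^K.
\]
Let $n$ be large enough that $m_k\leq n(R_k+\delta)$ and $L\leq N\leq n$. Say that slot $t$ {\em crosses} a cut $\D$ for $d_k$ if
\[
T_t=A\cup k\ \text{ for some }A\in\D\text{ with }A\cup S_t\notin\D.
\]
This has probability $C_k(\D)/\sigma\geq R_k+3\delta$. Call the sequence $(T_t,S_t)_{t\leq n}$ {\em typical} if, for every chain of cuts $\D_1\subseteq\dots\subseteq\D_n$, at least $N$ slots $t$ cross their own cut $\D_t$.

\begin{lemma}\label{lem:typ}
The sequence $(T_t,S_t)_{t\leq n}$ is typical with probability at least $1-(n+1)^Le^{-2n\delta^2}$.
\end{lemma}

\begin{pf}{Proof:}
For a fixed chain the $n$ crossing events are independent. By Hoeffding's inequality \cite{Hoeffding}, fewer than $n(R_k+2\delta)$ of them occur with probability at most $e^{-2n\delta^2}$. A chain is determined by the time, if any, at which each set enters it. Hence there are at most $(n+1)^L$ chains.
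\end{pf}

\begin{lemma}\label{lem:reject}
Fix the messages, a typical sequence $(T_t,S_t)_{t\leq n}$, and a candidate $\uu\neq\X_k$. Over the choice of the coefficients, $\uu$ escapes rejection with probability at most $n^Lq^{L-N}$.
\end{lemma}

\begin{pf}{Proof:}
For a packet $P_i$ whose label contains $k$, let $\Delta_i$ be its assigned value minus its true value. Call the packet {\em wrong} if $\Delta_i\neq0$. Let $\D_t$ consist of the sets $A\subseteq[K]\backslash k$ that are contained in the label of some wrong packet listed before slot $t$. Some $X_{k,j}$ is wrong, so each $\D_t$ is a cut. These cuts form a chain, and $\D_t$ depends only on the coefficients of earlier slots.

Call slot $t$ a {\em test} if it crosses $\D_t$. By typicality there are always at least $N$ tests. In a test, write $T_t=A\cup k$ with $A\in\D_t$. The sum \eqref{eq:enc} then includes a wrong packet, so the prediction error
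\[
V_t=\sum_{i:\ T_t\,\subseteq\,\text{label of }P_i}c_{t,i}\Delta_i
\]
is uniform on $\GF(q)$, given all earlier coefficients. Those coefficients also determine which slots up to $t$ are tests. Thus the errors in the first $N$ tests are independent and uniform.

Suppose that $V_t\neq0$ in a test. If $k\in S_t$, then $\uu$ is rejected. If $k\notin S_t$, then $Y(t)$ is a wrong packet whose label contains $A\cup S_t$, so $A\cup S_t\in\D_{t+1}\backslash\D_t$. The chain can grow at most $L$ times. Therefore, if $\uu$ is not rejected, at most $L$ of the first $N$ errors are nonzero. This has probability at most $\binom NLq^{-(N-L)}\leq n^Lq^{L-N}$.
\end{pf}

\begin{pf}{Proof of Proposition~\ref{prop:cut}:}
A receiver with $R_k=0$ has nothing to decode, which also disposes of the case $\sigma=0$. Any other receiver has fewer than $q^{m_k}\leq q^{N-n\delta}$ false candidates. By Lemmas~\ref{lem:typ} and~\ref{lem:reject}, its error probability is at most
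\[
(1-p_k)^{\sqrt n}+(n+1)^Le^{-2n\delta^2}+n^Lq^{L-n\delta},
\]
where the first term accounts for missing the record. This tends to zero, uniformly in $q$. Some fixed choice of the $T_t$ and $c_{t,i}$ therefore makes the sum of the $K$ error probabilities tend to zero. For $\sigma=1$, multiply the rates and the schedule by a factor that increases to one.
\end{pf}

{\em Remark:} The large field serves only to carry the record. If the receivers are told the reception sets, as in the model of \cite{HYP}, all the results of Section~\ref{sec:main} hold over every fixed finite field, including $\GF(2)$, with the same proofs.

\subsection{The Intuition Behind The Cuts}

Receiver $d_k$ sees a relay network with one node for each set $A\subseteq[K]\backslash k$. The node $A$ holds the packets whose labels contain $A\cup k$, and the message starts at the node $\emptyset$. The node $A$ transmits in a fraction $x_{A\cup k}$ of the slots. Its packet reaches all nodes contained in $A\cup\Srx$, and reaches $d_k$ if $k\in\Srx$. Then \eqref{eq:value} is the cut value of a wireless erasure network in the sense of \cite{Dana}. The sessions interact only by sharing the schedule.

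\subsection{Analysis Of The Cut Conditions}

It remains to choose the schedule. Imagine repeating one packet forever. Let $B_0=\emptyset$, and let $B_m=S_1\cup\dots\cup S_m$ be the set of receivers that have it after $m$ slots. For $A\neq[K]$, define
\[
\mu(A)=\sum_{m\geq0}\prop(B_m=A),
\]
the expected time that this process spends at $A$. For nonempty $U$ we have $\prop(B_m\cap U=\emptyset)=(1-p_{\cup U})^m$, so
\begin{equation}
\sum_{A\subseteq[K]\backslash U}\mu(A)=\frac1{p_{\cup U}}.\label{eq:geo}
\end{equation}
For any cut $\D$, the process starts in $\D$, leaves it almost surely, and never returns. Summing $\prop(B_m\in\D,B_{m+1}\notin\D)$ over $m$ gives
\begin{equation}
\sum_{A\in\D}\mu(A)\,\prop(A\cup\Srx\notin\D)=1.\label{eq:exit}
\end{equation}

Say that the rates are {\em ordered on $T$} if
\begin{equation}
R_i\,\mu(T\backslash i)\geq R_j\,\mu(T\backslash j)\quad\text{for all $i<j$ in $T$.}\label{eq:order}
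\end{equation}
The largest of these products is the length of phase $T$ in the level-by-level algorithm of \cite{GGT}, whose optimality is likewise derived from an ordering of the sessions. The next lemma does not require the ordering on $T=[K]$, and this is what brings in all three-receiver channels.

\begin{lemma}\label{lem:order}
Suppose that the rates are ordered on every proper subset of $[K]$. If they satisfy \eqref{eq:outer} for every $\pi$, they lie in the capacity region. If they are also ordered on $[K]$, it suffices that \eqref{eq:outer} hold for the identity permutation.
\end{lemma}

\begin{pf}{Proof:}
For nonempty $T\neq[K]$, set $x_T=R_i\,\mu(T\backslash i)$, where $i=\min T$. By \eqref{eq:order},
\begin{equation}
x_T\geq R_k\,\mu(T\backslash k)\quad\text{for all }k\in T.\label{eq:dom}
\end{equation}
Set $x_{[K]}=\max_kr_k$, where
\[
r_k=\frac{R_k}{p_k}-\sum_{T\ni k,\ T\neq[K]}x_T.
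\]
By \eqref{eq:geo}, $R_k/p_k=\sum_{T\ni k}R_k\,\mu(T\backslash k)$. Hence
\begin{equation}
r_k\leq R_k\,\mu([K]\backslash k),\quad\text{with equality for }k=1.\label{eq:slack}
\end{equation}
In particular $x_{[K]}\geq r_1\geq0$, so we have a schedule.

The full cut for $d_k$ has value $p_k\sum_{T\ni k}x_T\geq R_k$, because $x_{[K]}\geq r_k$. No other cut contains $[K]\backslash k$, so no other cut involves $x_{[K]}$. Its value is therefore at least $R_k$, by \eqref{eq:dom} and \eqref{eq:exit}. This proves \eqref{eq:cut}.

Now choose $k$ with $x_{[K]}=r_k$. The sets containing $k$ have total weight $R_k/p_k$. Group the other sets by their least element $j$. They are the sets $A\cup j$ with $A\subseteq[K]\backslash([j]\cup k)$, so \eqref{eq:geo} gives
\[
\sum_Tx_T=\frac{R_k}{p_k}+\sum_{j\neq k}\frac{R_j}{p_{\cup([j]\cup k)}}.
\]
This is the left side of \eqref{eq:outer} for the permutation that puts $k$ first and the other indices in increasing order. It is at most one, and Proposition~\ref{prop:cut} applies. If the rates are ordered on $[K]$, then \eqref{eq:slack} lets us take $k=1$.
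\end{pf}

The converse parts of Propositions~\ref{prop:three}, \ref{prop:sym}, and \ref{prop:osf} follow from Proposition~\ref{prop:outer}. For achievability we only have to check \eqref{eq:order}, after renumbering the receivers if necessary.

\begin{pf}{Proof of Proposition~\ref{prop:three}:}
A proper subset has at most two elements, and on $T=\{i,j\}$ the condition reads $R_i\,\mu(\{j\})\geq R_j\,\mu(\{i\})$. For $K\leq2$ there is nothing to check. For $K=3$, number the receivers in nondecreasing order of $\mu(\{k\})/R_k$, with those of rate zero last.
\end{pf}

\begin{pf}{Proof of Proposition~\ref{prop:sym}:}
By symmetry, $\mu(A)$ depends only on $|A|$. Number the receivers so that $R_1\geq\dots\geq R_K$.
\end{pf}

\begin{pf}{Proof of Proposition~\ref{prop:osf}:}
Put $a_k=1-p_k$. We verify \eqref{eq:order} for every $T$, including $[K]$, one value of $m$ at a time. Let $i<j$ lie in $T$. The terms with $m=0$ vanish, since $T\backslash i$ and $T\backslash j$ are nonempty. For $m\geq1$ and $k\in T$, independence gives
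\[
R_k\,\prop(B_m=T\backslash k)=\frac{R_ka_k^m}{1-a_k^m}\,\prop(B_m=T).
\]
Moreover,
\[
\frac{R_ka_k^m}{1-a_k^m}=\frac{R_ka_k}{p_k}\cdot\frac{a_k^{m-1}}{1+a_k+\dots+a_k^{m-1}}.
\]
The first factor is nonincreasing in $k$ by hypothesis. The second is a nondecreasing function of $a_k$, so it too is nonincreasing in $k$. The last assertion of Lemma~\ref{lem:order} now applies.
\end{pf}

Finally, the linear program of \cite{Wang} describes a flow, and a flow is bounded by every cut.

\begin{pf}{Proof of Corollary~\ref{cor:lp}:}
Fix $k$ and a cut $\D$. Add \eqref{eq:lp2} to the inequalities \eqref{eq:lp3} for all nonempty $U\in\D$. For $A\subseteq U'$, the conditions $A\cup\Srx\nsubseteq U'$ and $\Srx\nsubseteq U'$ are the same, and they force $A\cup\Srx\neq\emptyset$. So the sum is
\begin{multline*}
R_k+\sum_{U',A}w_{k;U'\to A}\,\prop(\Srx\nsubseteq U',\,A\cup\Srx\in\D)\\
\leq\sum_{U\in\D}\sum_{A\subseteq U}w_{k;U\to A}\,\prop(\Srx\nsubseteq U).
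\end{multline*}
Drop the terms with $U'\notin\D$ and move the rest of that sum to the right. This gives
\[
R_k\leq\sum_{U\in\D}\sum_{A\subseteq U}w_{k;U\to A}\,\prop(A\cup\Srx\notin\D).
\]
Every $A$ that appears lies in $\D$. By \eqref{eq:lp1}, the right side is at most $C_k(\D)$, and Proposition~\ref{prop:cut} applies.
\end{pf}

\section{A Numerical Example\label{sec:num}}

Let $\Srx$ be uniform on $\{1\},\{2\},\{3\},\{1,2\}$, and consider the rates $(6\rho,6\rho,3\rho)$. From \eqref{eq:geo}, $\mu(\emptyset)=1$ and $\mu(\{1,2\})=7/3$, while $\mu=1/3$ on all other proper subsets. The rates are ordered on pairs but not on $\{1,2,3\}$.

Lemma~\ref{lem:order} assigns $6\rho,6\rho,3\rho$ to the singletons, $2\rho$ to each pair, and $5\rho$ to the triple. The total is $26\rho$, which equals the left side of \eqref{eq:outer} for the order $(3,1,2)$. The boundary is thus at $\rho=1/26$.

Giving the triple its level-by-level length $R_3\,\mu(\{1,2\})=7\rho$ would reach only $\rho=1/28$. The difference is the spare time of session~3 in the slots for $\{1,3\}$ and $\{2,3\}$, discussed in Section~\ref{subsec:difficulty}. The full cut for $d_3$ counts this time automatically.

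\section{Conclusion\label{sec:conclusion}}

We have rederived all the capacity results and bounds of \cite{Wang} from one random code and one schedule. A union bound over growing cuts replaces the rank invariants, and the two identities \eqref{eq:geo} and \eqref{eq:exit} replace the analysis of phases. Proposition~\ref{prop:cut} holds for every channel, but we do not claim that it meets the outer bound for general channels with $K\geq4$.

\end{document}
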